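\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\begin{document}

\title{Potential-independent bounds on the quantum broadening\\
of bond lengths in amorphous silicon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum broadening of the first peak in the radial distribution function of an amorphous solid is bounded from below, for an arbitrary anharmonic potential and at any temperature. The bound involves two moments of the vibrational density of states, the coordination and bond angles of the network, and an orientational factor close to unity. Up to that factor, it meets an upper bound at high temperature. A refined form is attained by central-force networks of any topology. With published diffraction and phonon data for annealed amorphous silicon, atomic motion must supply at least 58\% of the variance of the peak at 10 K. The peak is then at least 1.54 times wider than structural disorder alone would make it.
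\end{abstract}
\maketitle

The radial distribution function (RDF) is the main experimental test of structural models of amorphous solids \cite{elliott,lewis}. The width of its first peak is commonly read as a measure of the strain stored in the bonds. Cooling does not bring the nuclei to rest, however, and a part of that width is due to zero-point motion. Amorphous silicon (a-Si), with one atomic species and a well-defined first shell, is the natural material in which to ask how large this part is.

Herrero \cite{herrero} addressed the question by path-integral Monte Carlo simulations with the Stillinger-Weber (SW) potential \cite{sw}, and found that quantum effects widen the peak by a factor of 1.5 at low temperature. Soon afterwards, Laaziri {\it et al.} \cite{laaziri} measured the RDF at high resolution. They estimated a static spread of about 0.03 \AA\ by taking the vibrational width to be that of crystalline silicon (c-Si). Zero-point broadening was later computed from the normal modes of a tight-binding model \cite{feldman}, and Debye-Waller factors from density-functional theory \cite{dahal}. In a harmonic solid the vibrational width follows from the spectrum projected on the bond \cite{beni}. All these approaches rely on a model for the forces, or on the similarity between glass and crystal.

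The expectation that the conclusion survives a change of potential was expressed in ref.~\cite{herrero}, without proof. Exact inequalities offer a way to settle it. Moment inequalities for harmonic lattices \cite{housley} and bounds on thermal fluctuations \cite{falk} are long established, and the uncertainty relation has more recently been sharpened for mixed and thermal states \cite{frowis,wang}. Applied to a bond, they require the spectrum or the momentum spread of that particular coordinate. What is measured is the total vibrational density of states (VDOS), which does not say which modes stretch the bonds.

This paper has two aims. One is to show that the geometry of the network limits the difference between the bond-projected and total spectra, however anharmonic the solid. The other is to use this fact to bound the quantum broadening in real a-Si without choosing a potential. The treatment is analytical throughout.

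We consider $N$ distinguishable nuclei of mass $m$, with coordinates $x_\alpha$ ($\alpha=1,\dots,3N$) and Hamiltonian $H=-(\hbar^2/2m)\nabla^2+V$, in equilibrium at $\beta=1/k_BT$. The potential includes whatever holds the sample in place and confines it to the configurations accessible to the glass. We require only that $V$ be smooth, grow at least quadratically at infinity, and have derivatives with finite thermal moments. Many-body forces, multiple minima and tunneling are all allowed.

Let $b$ label a fixed set of $N_b$ atom pairs, called bonds, with lengths $r_b$. Their normalized contribution to the RDF is $P(r)=N_b^{-1}\sum_b\langle\delta(r-r_b)\rangle$. Its variance splits exactly into three terms,
\begin{equation}
\sigma^2=\sigma_s^2+\sigma_t^2+\sigma_q^2 . \label{split}
\end{equation}
The structural term $\sigma_s^2$ is the variance of $\langle r_b\rangle$ from bond to bond. The thermal term $\sigma_t^2$ is the variance of the imaginary-time average of $r_b$ over a Feynman path. The quantum term $\sigma_q^2$ is the mean-square spread of $r_b$ about that average along the path, i.e., the quantum variance of ref.~\cite{frerot}. The last two are averaged over bonds, and $\sigma_d^2=\sigma_t^2+\sigma_q^2$ is the whole dynamic part.

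For a harmonic solid with small amplitudes, $\sigma_s^2+\sigma_t^2$ is the classical variance. In general it replaces the classical variance, with which no potential-independent comparison is possible. Indeed, a very narrow well added to $V$ can move the classical minimum anywhere while hardly changing the quantum state.

The unit vector ${\bf e}_b$ along a bond has a mean $\langle{\bf e}_b\rangle=\kappa_b{\bf n}_b$, with $|{\bf n}_b|=1$ and $0\le\kappa_b\le1$. We call $\kappa$ the average of the $\kappa_b$. This factor is close to 1. If the bond vector has mean ${\bf d}$ and fluctuation ${\bf u}$, the triangle inequality gives $|{\bf e}_b-{\bf d}/d|\le2u/d$, so that $1-\kappa_b\le2\langle u^2\rangle/d^2$.

Let $z=2N_b/N$ be the mean coordination, $t$ the number of bond angles per atom, and $c$ the mean squared cosine of these angles, measured between the directions ${\bf n}_b$. The network enters through the number $\gamma\ge0$ defined by
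\begin{equation}
1+\gamma^2=\frac{6\,(z+tc)}{z^2}. \label{gamma}
\end{equation}
Ideal tetrahedra give $\gamma^2=3/4$, whatever the ring statistics. With $\mu_n$ the $n$th moment of the exact VDOS, defined below, we put
\begin{equation}
\omega_0=\mu_1+\gamma\sqrt{\mu_2-\mu_1^2}\;\le\;\sqrt{(1+\gamma^2)\,\mu_2}. \label{w0}
\end{equation}
Our main result is that, for every such potential and at every temperature,
\begin{gather}
\sigma_d^2\ge\frac{\kappa^2\hbar}{m\,\omega_0}, \label{main1}\\
\frac{\kappa^2\hbar^2}{m\,(\hbar\omega_0+6k_BT)}\le\sigma_q^2\le\frac{\hbar^2}{6mk_BT}. \label{main2}
\end{gather}
The upper bound is the known free-particle limit \cite{falk}. To our knowledge the lower bounds are new, as is the spectral inequality (\ref{chi}) on which they rest.

We begin the derivation with the exact spectrum. Let $|k\rangle$ be real eigenfunctions of $H$, with energies $E_k$ and Boltzmann probabilities $w_k$. Define
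\begin{equation}
\omega_{kl}=\frac{|E_k-E_l|}{\hbar},\qquad L_{kl}=\frac{w_k-w_l}{\beta(E_l-E_k)},
\end{equation}
with $L_{kl}=w_k$ for equal energies. Writing $\xi=\beta\hbar\omega/2$, one has $|w_k-w_l|=2\xi_{kl}L_{kl}$ and $w_k+w_l=2L_{kl}\,\xi_{kl}\coth\xi_{kl}$. For a real function $A(x)$, with $\delta A=A-\langle A\rangle$, consider the quadratic form
\begin{equation}
C_h[A]=\sum_{kl}L_{kl}\,h(\xi_{kl})\,(\delta A)_{kl}^2 . \label{Ch}
\end{equation}
The kernel $h_d=\xi\coth\xi$ gives the variance of $A$, and $h=1$ gives that of its imaginary-time average. Thus $\sigma_d^2$ and $\sigma_q^2$ are the bond averages of $C_h[r_b]$ for $h_d$ and $h_q=h_d-1$, respectively. We write $\sigma_h^2$ for either of them.

The matrix elements $D_{kl}=\langle k|\nabla|l\rangle$ are real vectors with $3N$ components. For any constant vector $a$, averaging the commutator $[a\cdot\nabla,A]$ yields
\begin{equation}
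\langle a\cdot\nabla A\rangle=\sum_{kl}(w_k-w_l)\,(a\cdot D_{kl})\,(\delta A)_{kl}. \label{comm}
\end{equation}
We now introduce the positive semidefinite $3N\times3N$ matrix
\begin{equation}
S(\omega)=\frac{\beta\hbar^2}{m}\sum_{kl}L_{kl}\,D_{kl}D_{kl}^{\sf T}\,\delta(\omega-\omega_{kl}).
\end{equation}
The commutator of $H$ with $x$ gives $(E_l-E_k)x_{kl}=\hbar^2D_{kl}/m$. Inserting $A=x_\alpha$ in eq.~(\ref{comm}) then shows that
\begin{equation}
\int S(\omega)\,d\omega=\mathbb{I}. \label{norm}
\end{equation}
The exact VDOS is $g=\Tr S/3N$. It is the normalized spectrum of the Kubo-transformed velocity autocorrelation, which is the generalized frequency distribution of neutron scattering \cite{rahman}. For a harmonic solid it reduces to the density of normal modes. Two of its averages are equal-time quantities:
\begin{equation}
E_K=\frac34\int\hbar\omega\coth\xi\;g\,d\omega,\qquad \mu_2=\frac{\langle\nabla^2V\rangle}{3Nm}, \label{sum}
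\end{equation}
where $E_K$ is the kinetic energy per atom. The first follows from $\langle p^2\rangle=\hbar^2\sum_{kl} w_k|D_{kl}|^2$. The second is eq.~(\ref{comm}) with $A=\partial_\alpha V$, since $(\nabla V)_{kl}=(E_l-E_k)D_{kl}$.

In eq.~(\ref{comm}) we bound each term by its modulus, multiply and divide it by $h^{1/2}$, and apply the Schwarz inequality. Terms with $\xi_{kl}=0$ do not contribute. The result is
\begin{equation}
\langle a\cdot\nabla A\rangle^2\le C_h[A]\;a^{\sf T}F_h\,a, \label{cs}
\end{equation}
where
\begin{equation}
F_h=\int\phi_h\,S\,d\omega,\qquad \phi_h(\omega)=\frac{4m}{\beta\hbar^2}\,\frac{\xi^2}{h(\xi)} .
\end{equation}
Note that $1/\phi_h$ is the value of $C_h[x]$ for a harmonic oscillator of frequency $\omega$. For $h=1$, eq.~(\ref{cs}) is Bogoliubov's inequality. For $h_d$ it is the uncertainty relation based on the quantum Fisher information \cite{frowis}, in its spectral form \cite{hauke}.

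For a bond joining atoms $i$ and $j$, let $a_b$ have components ${\bf n}_b$ on $i$, $-{\bf n}_b$ on $j$, and zero elsewhere. Then $a_b\cdot\nabla r_b=2\,{\bf n}_b\cdot{\bf e}_b$, whose mean is $2\kappa_b$. The bond length is not linearized at any point. The matrix $M=\sum_ba_ba_b^{\sf T}$ is the dynamical matrix of a network of unit central springs, familiar from the work of Weaire and Alben \cite{weaire}. Here it is a purely geometrical object. Its trace is $2N_b$, so that
\begin{equation}
\nu(\omega)=\frac{\Tr[MS(\omega)]}{2N_b}
\end{equation}
is a probability density, the bond-projected spectrum. Taking the square root of eq.~(\ref{cs}) with $A=r_b$ and $a=a_b$, summing over bonds, and using the Schwarz inequality again, we obtain
\begin{equation}
\sigma_h^2\ge\frac{2\kappa^2}{\int\phi_h\,\nu\,d\omega}. \label{proj}
\end{equation}

The central step is to eliminate $\nu$. The product $a_b\cdot a_{b'}$ equals 2 for $b=b'$. It equals the cosine of the bond angle, up to a sign, if the bonds share an atom, and it vanishes otherwise. Hence $\Tr M^2=2N(z+tc)$, and with $\bar\lambda=\Tr M/3N$,
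\begin{equation}
\Tr(M-\bar\lambda\,\mathbb{I})^2=\gamma^2\,\frac{(\Tr M)^2}{3N}. \label{trM}
\end{equation}
Let $\psi(\omega)$ be any real function with zero mean and finite variance under $g$. The symmetric matrix $G=\int\psi S\,d\omega$ is traceless. By eq.~(\ref{norm}),
\begin{equation}
0\le\int(\psi-G)\,S\,(\psi-G)\,d\omega=\int\psi^2S\,d\omega-G^2,
\end{equation}
which is Kadison's inequality \cite{kadison}. It implies $\Tr G^2\le3N\int\psi^2g\,d\omega$. On the other hand,
\begin{equation}
\int\psi\,\nu\,d\omega=\frac{\Tr[(M-\bar\lambda\,\mathbb{I})G]}{\Tr M}.
\end{equation}
We apply the Schwarz inequality to this trace and use eq.~(\ref{trM}). Subtracting from an arbitrary function $\phi$ its mean under $g$, we arrive at
\begin{equation}
\left|\int\phi\,(\nu-g)\,d\omega\right|\le\gamma\;\Delta_g\phi , \label{chi}
\end{equation}
where $\Delta_g\phi$ is the standard deviation of $\phi$ under $g$. Thus no interaction can shift a spectral average over the bonds by more than $\gamma$ standard deviations of the total spectrum. In particular, $\int\omega\,\nu\,d\omega\le\omega_0$.

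It remains to bound the kernels. Since $\phi_d=(2m\omega/\hbar)\tanh\xi\le2m\omega/\hbar$, eq.~(\ref{proj}) gives eq.~(\ref{main1}). For the quantum part we use the expansion
\begin{equation}
\Lambda\equiv\frac{h_q}{\xi^2}=\sum_{n\ge1}\frac{2}{\xi^2+n^2\pi^2}.
\end{equation}
With primes denoting derivatives with respect to $\xi^2$, the Schwarz inequality gives $2\Lambda'^2\le\Lambda\Lambda''$. Therefore $1/\Lambda$ is concave in $\xi^2$ and lies below its tangent at the origin, $3+\xi^2/5$. This is at most $3+\xi$ for $\xi\le5$. For $\xi>5$ one has $1/\Lambda\le\xi^2/(\xi-1)\le3+\xi$. Hence $\phi_q\le(2m/\hbar^2)(\hbar\omega+6k_BT)$, and the lower bound in eq.~(\ref{main2}) follows. The upper bound follows from $\Lambda\le1/3$ and the $f$-sum rule,
\begin{equation}
\sum_{kl}L_{kl}\,\xi_{kl}^2A_{kl}^2=\frac{\beta\hbar^2}{4m}\langle|\nabla A|^2\rangle ,
\end{equation}
because $|\nabla r_b|^2=2$. This completes the proof.

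At intermediate temperatures one more moment gives a tighter result. The function $\xi\tanh\xi=\sum_{n\ge0}2\xi^2/[\xi^2+(n+\frac12)^2\pi^2]$ is increasing and concave in $\xi^2$, and so is $1/\Lambda$. Jensen's inequality, together with eq.~(\ref{chi}) for $\phi=\omega^2$, turns eq.~(\ref{proj}) into
\begin{equation}
\sigma_h^2\ge\frac{2\kappa^2}{\phi_h(\omega_*)},\qquad \omega_*^2=\mu_2+\gamma\sqrt{\mu_4-\mu_2^2}. \label{einstein}
\end{equation}
Apart from $\kappa^2$, the right-hand side is the value for an Einstein oscillator of reduced mass $m/2$ and frequency $\omega_*$. That model, usually employed as a fit, is here a strict lower bound.

A large variance might conceivably come from a few tunneling bonds, leaving the core of the peak sharp. This can be ruled out. We apply eq.~(\ref{cs}) to $A=f(r_b)$, with $f$ smooth and bounded, and define $\tilde P(r)=N_b^{-1}\sum_b\langle{\bf n}_b\cdot{\bf e}_b\,\delta(r-r_b)\rangle$. Since $C_{h_d}[f]\le\langle f^2\rangle$, the same sum over bonds gives
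\begin{equation}
\Big(\int f'\tilde P\,dr\Big)^2\le\frac{m\omega_0}{\hbar}\int f^2P\,dr . \label{shape}
\end{equation}
This is a bound of the Fisher-information type \cite{stam}. The supremum over $|f|\le1$ shows that the total variation of $\tilde P$ is at most $(m\omega_0/\hbar)^{1/2}$, and its height is at most half of that. The difference $P-\tilde P$ is nonnegative and has area $1-\kappa$. Consequently, an interval of length $\ell$ contains at most a fraction
\begin{equation}
\frac{\ell}{2}\sqrt{\frac{m\omega_0}{\hbar}}+1-\kappa
\end{equation}
of the peak, whatever the structure.

When the full network and VDOS are known, the bound can be refined. Let $\eta_1\ge\eta_2\ge\dots$ be the singular values of the matrix whose rows are $\langle\nabla r_b\rangle$, padded with zeros to $3N$ values. Let $U_j$ and $v_j$ be its left and right singular vectors. The combinations $A_j=\sum_bU_{jb}r_b$ satisfy $\langle v_j\cdot\nabla A_j\rangle=\eta_j$. As $C_h$ is a positive quadratic form, eq.~(\ref{cs}) gives
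\begin{equation}
N_b\sigma_h^2\ge\sum_{\eta_j>0}C_h[A_j]\ge\sum_{\eta_j>0}\frac{\eta_j^2}{F_j},\qquad F_j=v_j^{\sf T}F_hv_j .
\end{equation}
Cut $g$ into $3N$ slices of equal weight, counted from the top, and call $\phi_j$ the mean of $\phi_h$ over slice $j$. The density $\sum_{j\le n}v_j^{\sf T}Sv_j$ has total weight $n$ and does not exceed $3Ng$. Since $\phi_h$ increases with $\omega$, it follows that $\sum_{j\le n}F_j\le\sum_{j\le n}\phi_j$, as in Ky Fan's principle \cite{fan}. For any $y_1\ge y_2\ge\dots\ge0$, summation by parts gives $\sum y_j^2F_j\le\sum y_j^2\phi_j$. A last Schwarz inequality yields
\begin{equation}
N_b\sigma_h^2\ge\frac{\big(\sum_j\eta_jy_j\big)^2}{\sum_jy_j^2\phi_j}. \label{best}
\end{equation}

If $\eta_j/\phi_j$ is nonincreasing, it can be taken as $y_j$, and the bound becomes $\sum_j\eta_j^2/\phi_j$. This is the small-amplitude value for a harmonic solid with normal modes $v_j$ and frequencies in the same order, so it cannot be improved. The choice $y_j=1$, with $\tanh\xi\le\coth\xi$ and eq.~(\ref{sum}), gives a collective uncertainty relation,
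\begin{equation}
\sigma_d^2\,E_K\ge\frac{\hbar^2}{8m}\,\frac{\big(\sum_j\eta_j\big)^2}{NN_b}.
\end{equation}
For equal central springs at $T=0$ one has $\omega_j\propto\eta_j$. In the small-amplitude limit this relation is then an equality on every network, ordered or not.

We now turn to silicon, for which $\hbar^2/m=0.1488$ meV\,\AA$^2$. The SW crystal provides a check on eq.~(\ref{main1}). Its bond length is $d=2.352$ \AA, its bond stiffness is $k=10.31$ eV/\AA$^2$, and its angular energy is $K(\cos\theta+\frac13)^2$ with $K=1.318$ eV. At the equilibrium positions, eq.~(\ref{sum}) reads $3m\mu_2=4k+448K/9d^2$. This harmonic estimate gives $\hbar\mu_2^{1/2}=51.3$ meV and $\hbar\omega_0\le67.9$ meV. For a Gaussian peak and $\kappa\simeq1$, the full width at half maximum must then be at least 0.110 \AA. The simulations of ref.~\cite{herrero} gave a low-temperature width close to 0.11 \AA\ for this crystal, so the bound is nearly saturated.

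For annealed a-Si at 10 K, diffraction gives $\sigma=0.064$ \AA, $z=3.88$, and an angular spread of about $10^\circ$ \cite{laaziri}. A mixture of three- and four-fold atoms has $t=5.64$. A Gaussian spread of $10^\circ$ about the tetrahedral angle gives $c=0.134$. Then $\gamma^2=0.85$, so that defects and angular disorder together raise the last member of eq.~(\ref{w0}) by less than 3\%.

We take $\kappa=0.99$, which is guaranteed if $\langle u^2\rangle\le0.027$ \AA$^2$. That is nearly twice the value for uncorrelated zero-point motion in c-Si. The moments of the crystal are $\hbar\mu_1\simeq41$ meV and $\hbar\mu_2^{1/2}\simeq45$ meV \cite{flubacher}. The measured spectrum of a-Si is softer \cite{kami}, and we use 45 meV as an upper estimate. Then $\hbar\omega_0\le61.2$ meV, and eqs.~(\ref{split}) and (\ref{main1}) give
\begin{equation}
\sigma_d^2\ge2.38\times10^{-3}\,\mbox{\AA}^2,\qquad \sigma/\sigma_s\ge1.54 . \label{numbers}
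\end{equation}
At least 58\% of the observed variance is therefore dynamic, and $\sigma_s<0.042$ \AA. By eq.~(\ref{main2}), the strictly quantum term alone supplies at least 53\%. The Heisenberg relation cannot decide the question by itself. With the least favorable correlation between the momenta at the ends of a bond, it gives $\hbar/2m\mu_1$ for ideal tetrahedra at $T=0$, which is less than half of $\sigma^2$.

These figures leave out the softening of the glass. Its zero-point energy lies about 0.5 kJ/mol, or 8\%, below that of the crystal \cite{roura}. If both crystalline frequency scales are reduced in that proportion, $\hbar\omega_0\simeq53$ meV. The dynamic share is then at least two thirds, and $\sigma/\sigma_s\ge1.7$. The estimate $\sigma_s\simeq0.03$ \AA\ of ref.~\cite{laaziri} is compatible with both sets of bounds.

At room temperature the quantum term is confined to a narrow interval. Neglecting spectral weight above 70 meV, one has $\hbar^2\mu_4\le(70\,{\rm meV})^2\mu_2$ and $\hbar\omega_*\le65.2$ meV. With the same $\kappa$, eqs.~(\ref{main2}) and (\ref{einstein}) give $0.029\le\sigma_q\le0.031$ \AA\ at 300 K.

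The inequalities are exact, but the numbers inherit the uncertainties of their input. We have identified $\sigma$ with a fitted Gaussian width, although calculations indicate that the peak is somewhat asymmetric \cite{feldman}. The conclusion $\sigma_d>\sigma_s$ holds for any $\sigma$ up to 0.068 \AA. Alternatively, at the measured $\sigma$, it holds for any $\hbar\mu_2^{1/2}$ up to 52 meV. Note also that eq.~(\ref{numbers}) bounds a ratio of standard deviations in the real material, whereas the factor of ref.~\cite{herrero} is a ratio of half-maximum widths in a model. We obtain no upper bound on $\sigma/\sigma_s$.

Nothing in the derivation requires the pairs to be nearest neighbors. For an isotropic shell of $z$ atoms, eq.~(\ref{gamma}) gives $\gamma^2=3/z$, so the minimum broadening is larger for the more populated outer shells. The agreement of classical and quantum RDFs beyond 3 \AA\ in ref.~\cite{herrero} thus means that structural disorder hides the quantum broadening there.

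The argument also covers hydrogenated a-Si. For Si--H bonds we keep only the hydrogen component of $a_b$ and the hydrogen block of $S$, normalized with the mass $m_H$. If each hydrogen forms one bond, $M$ projects on one third of that block, and $\gamma^2=2$. The same steps give $\sigma_d^2\ge\kappa^2\hbar/2m_H\omega_0$, with the moments taken from the hydrogen VDOS. For two equal wagging modes and one stretching mode, $\omega_0$ is exactly the stretching frequency. This shows that the coefficient $\gamma$ in eq.~(\ref{chi}) can be attained. A stretching energy of 250 meV implies $\sigma_d\ge0.09\,\kappa$ \AA.

In summary, the local geometry of a network and its total vibrational spectrum set a minimum width for the peaks of its RDF, independently of the interatomic potential and of any harmonic approximation. Together with the measured data, this minimum makes zero-point motion the larger contribution to the first peak of annealed a-Si at low temperature. The same inequalities give an upper limit on the static bond-length disorder in other covalent glasses, which structural models can be required to satisfy.

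\end{document}
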